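\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}

\begin{document}

\begin{center}
{\large\bf UNIQUENESS OF MEROMORPHIC MAPPINGS\\[4pt]
FROM A SINGLE DETERMINANT}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Let $f,g$ be linearly nondegenerate meromorphic mappings of $\C^m$ into $\C P^n$. Suppose that $q$ hyperplanes in general position have the same inverse images under $f$ and $g$, that no two of these inverse images have a common component, and that $f=g$ on their union. We give a short proof that $f\equiv g$ if $q\ge 2n+3$. This statement, due to Chen and Yan, contains both assertions of the uniqueness theorem of Dethloff and Tan. Earlier proofs construct a cyclic family of $q$ auxiliary functions and add up their estimates. We show that at each radius one $2\times2$ determinant is enough.
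\end{abstract}

\section{Introduction}

By a theorem of R. Nevanlinna \cite{Ne}, a nonconstant meromorphic function on $\C$ is determined by the inverse images of five values. In 1975, H. Fujimoto \cite{F1} obtained an analogue for linearly nondegenerate meromorphic mappings into $\C P^n$, with $3n+2$ hyperplanes and with multiplicities counted. In 1983, L. Smiley \cite{Sm} showed that the multiplicities may be ignored under conditions b) and c) below, and Thai and Quang \cite{TQ} lowered his number to $3n+1$ for $n\ge2$. In 2007, G. Dethloff and T. V. Tan \cite[Theorem 3]{DT} proved the following result.

\begin{theorem}\label{DT}
Let $f,g:\C^m\to\C P^n$ be linearly nondegenerate meromorphic mappings, let $H_1,\dots,H_q$ $(q\ge2n)$ be hyperplanes in general position, and let $p\ge1$ be an integer. Suppose that

\smallskip
{\rm a)}\quad $\min\{\nu_{(f,H_j)},p\}=\min\{\nu_{(g,H_j)},p\}$ for $1\le j\le q$,

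{\rm b)}\quad $\dim\big(f^{-1}(H_i)\cap f^{-1}(H_j)\big)\le m-2$ for $1\le i<j\le q$,

{\rm c)}\quad $f=g$ on $\bigcup_{j=1}^q f^{-1}(H_j)$.

\smallskip
\noindent Then $f\equiv g$ in each of the following cases:

\smallskip
{\rm 1)}\quad $p=n$ and $q\ge2n+3$;

{\rm 2)}\quad $p<n$ and, for some integer $t$ with $p\le t\le n-1$,
\begin{multline}\label{cond}
\Big(\frac{(q+2t)(q-n-1)}{n}-2q\Big)\frac{(n-t)(q+2p-2)}{4nt}\\
>2q-\frac{(q-n-1)(q+2p-2)}{n}.
\end{multline}
\end{theorem}

In 2009, Z. Chen and Q. Yan \cite{CY} removed the multiplicities from case 1).

\begin{theorem}\label{CY}
Let $f,g,H_1,\dots,H_q$ be as in Theorem \ref{DT}, and suppose that {\rm a), b), c)} hold with $p=1$. If $q\ge2n+3$, then $f\equiv g$.
\end{theorem}

In this paper we give a simpler proof of both theorems. It uses only Jensen's formula and Cartan's Second Main Theorem.

\medskip
\noindent{\bf Remark.} As we check at the end of Section 3, inequality \eqref{cond} forces $q\ge2n+3$. So Theorem \ref{CY} contains all of Theorem \ref{DT}, and the separate study of points with multiplicities between $p$ and $t$ made in \cite{DT} is not needed.

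\medskip
We close with a comparison of the methods. The proof in \cite{DT} calls two indices $i,k$ equivalent when the determinant
\[
P_{ik}:=(f,H_i)(g,H_k)-(f,H_k)(g,H_i)
\]
vanishes identically. It bounds the size of the equivalence classes, arranges them in consecutive blocks, and shows that the shift $i\mapsto i+n\pmod q$ moves each index out of its block. This yields $q$ auxiliary functions, whose estimates are summed. Chen and Yan use the same technique with a sharper count of multiplicities. The construction is retained in the later proofs of Dethloff, Quang and Tan \cite[Section 3]{DQT} and of Quang \cite[Section 3]{Q2}, which also cover more general situations.

Our proof has no equivalence classes, no shift and no sum over auxiliary functions. As in Nevanlinna's proof of the five-value theorem, we use the assumption $f\not\equiv g$ only to get one nonzero determinant. The new point is the choice of coordinates: at a given radius, we take the $n+1$ hyperplanes on which $f$ and $g$ have the most common multiple zeros. Any nonzero minor involving the first of these coordinates then already has enough zeros.

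The two multiplicity counts in Lemma \ref{count} are those of the Chen--Yan argument (see \cite[Section 3]{DQT}), and the second goes back to \cite[Lemma 6]{DT}. We prove both below. Ordering counting functions by size at each radius is a device known from other problems, for example from Quang's second main theorems for moving hyperplanes \cite{Q1}.

\section{Preliminaries}

We follow the notation of \cite{DT}. Let $B(r)$ and $S(r)$ be the ball and the sphere of radius $r$ about $0$ in $\C^m$, and let $\sigma$ be the rotation invariant probability measure on $S(r)$. Put $\upsilon=(dd^c\|z\|^2)^{m-1}$, where $d^c=\frac{\sqrt{-1}}{4\pi}(\overline\partial-\partial)$. The counting function of an effective divisor $\nu$ with support $|\nu|$ is
\[
N(r,\nu)=\int_1^r\Big(\int_{|\nu|\cap B(t)}\nu\,\upsilon\Big)\frac{dt}{t^{2m-1}}\qquad(r>1),
\]
the inner integral being a sum when $m=1$. It is nonnegative and additive in $\nu$. Minima of divisors and inequalities between divisors refer to the multiplicities along irreducible hypersurfaces. We write $\nu^{[k]}=\min\{\nu,k\}$.

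For an entire function $F\not\equiv0$ with zero divisor $\nu_F$, put $N_F(r)=N(r,\nu_F)$ and $N_F^{[k]}(r)=N(r,\nu_F^{[k]})$. Jensen's formula reads
\[
N_F(r)=\int_{S(r)}\log|F|\,\sigma-\int_{S(1)}\log|F|\,\sigma .
\]

Write a meromorphic mapping $f:\C^m\to\C P^n$ as $(f_0:\dots:f_n)$, with entire functions $f_i$ whose common zero set has codimension at least $2$. Condition c) is understood outside this set and the corresponding set for $g$. With $\|f\|^2=\sum|f_i|^2$, the characteristic function is
\[
T_f(r)=\int_{S(r)}\log\|f\|\,\sigma-\int_{S(1)}\log\|f\|\,\sigma .
\]
It tends to infinity with $r$ if $f$ is nonconstant. For a hyperplane $H=\{\sum a_iw_i=0\}$, put $(f,H)=\sum a_if_i$, and let $f^{-1}(H)$ be the zero set of this function. The mapping $f$ is linearly nondegenerate if $(f,H)\not\equiv0$ for every $H$. Hyperplanes are in general position if any $n+1$ of their defining forms are linearly independent.

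We use the classical theorem of H. Cartan \cite{Ca} in the following form (for $\C^m$ see, for example, \cite{F2}).

\medskip
\noindent{\bf Second Main Theorem.} {\it If $f:\C^m\to\C P^n$ is a linearly nondegenerate meromorphic mapping and $H_1,\dots,H_q$ $(q\ge n+1)$ are hyperplanes in general position, then
\[
(q-n-1)T_f(r)\le\sum_{j=1}^qN^{[n]}_{(f,H_j)}(r)+o(T_f(r))
\]
as $r\to\infty$ outside a set of finite Lebesgue measure.}

\section{Proof of Theorems 1 and 2}

Let $f,g,H_1,\dots,H_q$ be as in Theorem \ref{CY}. Put $F_j=(f,H_j)$, $G_j=(g,H_j)$ and
\[
\nu=\sum_{j=1}^q\nu^{[1]}_{F_j},\qquad
\mu_j=\min\{\nu_{F_j},\nu_{G_j}\}-\nu^{[1]}_{F_j}.
\]
By a), $\mu_j$ is an effective divisor supported in $f^{-1}(H_j)$. We abbreviate
\[
T=T_f(r)+T_g(r),\qquad N=N(r,\nu),\qquad M_j=N(r,\mu_j).
\]

\begin{lemma}\label{count}
As $r\to\infty$ outside a set of finite measure,
\begin{equation}\label{lower}
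(q-n-1)T\le(n+1)N+\sum_{j=1}^qM_j+o(T).
\end{equation}
Moreover, there is a constant $C$ such that, for all $r>1$ and all $i,k$ with $P_{ik}=F_iG_k-F_kG_i\not\equiv0$,
\begin{equation}\label{upper}
N+M_i+M_k\le T+C.
\end{equation}
\end{lemma}

\noindent{\bf Proof.} Let $Y$ be an irreducible component of some $f^{-1}(H_j)=g^{-1}(H_j)$, and let $a,b\ge1$ be the orders of $F_j,G_j$ along $Y$. By a) and b), no $F_l$ or $G_l$ with $l\ne j$ vanishes identically on $Y$. So along $Y$ we have $\nu=1$, $\mu_j=\min\{a,b\}-1$, and $\mu_l=0$ for $l\ne j$.

Since $\min\{a,n\}+\min\{b,n\}\le n+\min\{a,b\}$, it follows that
\[
\sum_{l=1}^q\big(\nu^{[n]}_{F_l}+\nu^{[n]}_{G_l}\big)\le(n+1)\nu+\sum_{l=1}^q\mu_l .
\]
The Second Main Theorem, applied to $f$ and to $g$, now gives \eqref{lower}.

By c), $P_{ik}$ vanishes on $Y$. If $j\in\{i,k\}$, it vanishes there to order at least $\min\{a,b\}$, because each of its two terms contains $F_j$ or $G_j$ as a factor. Hence $\nu+\mu_i+\mu_k\le\nu_{P_{ik}}$. As $|P_{ik}|\le\text{const}\cdot\|f\|\,\|g\|$, Jensen's formula gives \eqref{upper}. There are only finitely many pairs $i,k$, so one constant $C$ serves for all of them.\hfill$\Box$

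\bigskip
\noindent{\bf Proof of Theorem \ref{CY}.} Suppose that $f\not\equiv g$. Fix $r>1$ and number the hyperplanes so that, at this radius,
\[
M_1\ge M_2\ge\dots\ge M_q .
\]
The forms defining $H_1,\dots,H_{n+1}$ are homogeneous coordinates on $\C P^n$. Since $f\not\equiv g$, there is therefore some $k\le n+1$ with $F_k/F_1\not\equiv G_k/G_1$, that is, $P_{1k}\not\equiv0$. Using $k\le n+1\le q/2$ and $M_1\ge M_k$, and then \eqref{upper}, we get
\begin{align*}
(n+1)N+\sum_{j=1}^qM_j&\le(n+1)N+kM_1+(q-k)M_k\\
&\le\frac q2\,(N+M_1+M_k)\le\frac q2\,(T+C).
\end{align*}
The two ends of this chain do not depend on the numbering, so the inequality between them holds for every $r>1$. Insert it in \eqref{lower}, divide by $T$, and let $r\to\infty$ outside the exceptional set. We obtain $q-n-1\le q/2$, which contradicts $q\ge2n+3$.\hfill$\Box$

\bigskip
\noindent{\bf Proof of Theorem \ref{DT}.} Condition a) for any $p\ge1$ implies condition a) for $p=1$. So Theorem \ref{CY} settles case 1), and in case 2) it suffices to show that $q\ge2n+3$.

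Suppose instead that $2n\le q\le2n+2$. Then $0\le q-n-1\le q/2$, and $0<q+2s\le4n$ for $0\le s\le n-1$. Hence
\[
\frac{(q+2s)(q-n-1)}{n}\le2q\qquad(0\le s\le n-1).
\]
Taking $s=t$ shows that the left side of \eqref{cond} is at most $0$. Taking $s=p-1$ shows that its right side is at least $0$. This contradicts \eqref{cond}.\hfill$\Box$

\end{document}
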